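# On the global dynamics and the microscopic origin of electro–energy–reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum-entropy principle predicts that an isolated mixture of charged, reacting and heat-conducting species relaxes to the state of largest entropy compatible with its conservation laws. We derive this behavior, together with the continuum equations, from a reversible lattice gas with Coulomb interaction that conserves its total energy. The limit is an electro–energy–reaction–diffusion system with Fermi–Dirac or size-exclusion statistics, Fourier's law, Joule heating and mass-action reactions of arbitrary order. In every dimension, we prove that it has a unique global classical solution for all smooth positive data, provided the heat capacity exceeds an explicit constant that does not depend on the data. In the absence of boundary equilibria, the solution converges exponentially to the unique constrained maximizer of the entropy. The lattice gas then follows this solution in relative entropy, at an algebraic rate that is uniform over all times.

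## 1 Introduction

A current passing through a semiconductor or an electrolyte heats the material, and the temperature in turn changes the current and the reaction rates. Electro–energy–reaction–diffusion systems (EERDS) describe this feedback consistently with the first and second laws of thermodynamics [AGH02, Mie11]. Hopf, Kniely and Mielke [HKM24] proved that the entropy of such a system has a unique maximizer at fixed energy and charge. They expect solutions to converge to it, and they list global existence and equilibration as open problems. There is also a more basic question. Both the equations and the maximum-entropy principle are postulates, and one would like to obtain them from the motion of particles.

We answer all three questions for a class of systems with bounded concentrations on the torus $\Omega=(\mathbb R/\mathbb Z)^d$, $d\ge1$. The species $1,\dots,I$ are partitioned into *sublattices* $g$. Every site of a sublattice is occupied by exactly one of its species, where vacancies and solvent molecules count as species. The concentrations therefore lie in
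$$
\mathsf X:=\Big\{c\in[0,1]^I\ \Big|\ \sum_{i\in g}c_i=1\text{ for all }g\Big\},
$$
whose tangent space we denote by $\mathsf T$. Sublattices with two species give Fermi–Dirac statistics, and a single sublattice gives size exclusion.

For $c\in\mathbb R^I$, let $c_g$ be obtained by setting the entries outside $g$ to zero, and put
$$
\chi_g(c):=\operatorname{diag}(c_g)-c_g\otimes c_g,\qquad \chi:=\sum_g\chi_g .
$$
We fix charges $q\in\mathbb R^I$, energy levels $\varepsilon\in\mathbb R^I$, a doping profile $D\in C^\infty(\Omega)$, a heat capacity $a>2$, a thermal diffusivity $m_0>0$ and diffusion constants $m_g>0$. The diagonal matrix $\mathsf m$ has the entry $m_g$ at each $i\in g$. There are finitely many reversible reactions $\alpha^r\rightleftharpoons\beta^r$, with $\alpha^r,\beta^r\in\mathbb N_0^I$ and
$$
\gamma^r:=\beta^r-\alpha^r\in\mathsf T\setminus\{0\},\qquad q\cdot\gamma^r=0 .
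$$

The system for the concentrations $c$, the temperature $\theta$ and the mean-free potential $\Psi$ reads
$$
\begin{aligned}
\dot c&=-\operatorname{div}j+\sum_rR_r\gamma^r,\qquad j=-\mathsf m\Big(\nabla c+\frac1\theta\chi(c)q\otimes\nabla\Psi\Big),\\
a\dot\theta&=am_0\Delta\theta-(q\otimes\nabla\Psi):j-\sum_rR_r\,\varepsilon\cdot\gamma^r,\\
-\Delta\Psi&=q\cdot c+D .
\end{aligned}\tag{1.1}
$$
Here $R_r=R_r^+-R_r^-$, and with constants $\kappa_r>0$,
$$
R_r^+=\kappa_rK(\varepsilon\cdot\gamma^r,\theta)\,c^{\alpha^r},\qquad R_r^-=\kappa_rK(-\varepsilon\cdot\gamma^r,\theta)\,c^{\beta^r}.
$$
The Arrhenius factor $K$ is defined in (2.3). It is smooth in $\theta$ and satisfies
$$
0<K\le2,\qquad K(w,\theta)=\mathrm e^{-w/\theta}K(-w,\theta).\tag{1.2}
$$
The energy and the entropy of a state $Z=(c,\theta)$ are
$$
\mathcal E(Z):=\int_\Omega\Big(a\theta+\varepsilon\cdot c+\tfrac12|\nabla\Psi|^2\Big)\mathrm dx,\qquad
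\mathcal S(Z):=\int_\Omega s\,\mathrm dx,\quad s:=a\log\theta-\sum_ic_i\log c_i .
$$
Appendix A shows that (1.1) has the gradient structure of [HKM24].

Our particle system is a lattice gas on $N^d$ sites, each of which stores some heat. Particles hop and react, and every change of their chemical or Coulomb energy is paid for by the local heat. The rates contain no temperature. We show that the law of this gas stays close to the local Gibbs state of the solution of (1.1), uniformly for $t\in[0,\infty)$. In particular, the gas approaches the entropy maximizer whenever $N$ and $t$ tend to infinity, at any relative speed.

Global weak solutions for charged, reacting and heat-conducting fluids with bounded concentrations were constructed in [BPZ17]. Renormalized solutions without electrostatics are due to [FHKM22]. Global smooth solutions of a Poisson–Nernst–Planck–Fourier system were obtained near equilibrium in [HLLL20]. Kniely [Kni25] proved exponential equilibration for a two-species EERDS, assuming that a global bounded solution exists.

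On the microscopic side, Streater [Str97] obtained drift–diffusion equations with heating from an energy-conserving lattice model in which local equilibrium is imposed. Isothermal hydrodynamic limits with reactions or long-range forces go back to [DFL86, GL97]. The idea of paying for moves from local energy stores is due to Creutz [Cre86]. Our heat conduction is that of Kipnis, Marchioro and Presutti [KMP82]; see [FGHS25] for its hydrodynamic limit. We know of no earlier rigorous derivation of an EERDS from a particle system.

The proof has two parts. For the continuum system, the main difficulty is that a current flowing against the field *cools* the material, while the drift in (1.1) is singular at $\theta=0$. Testing the entropy balance with a backward heat kernel shows that temperature averages at scale $r$ are at least of order $r^{a_*/a}$, with an explicit constant $a_*$. The cooling during a time $r^2$ is at most of order $r$. For $a>a_*$, the two estimates combine to a uniform lower bound.

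For the particle system we use Yau's relative entropy method [Yau91]. Its usual form produces the observables $\xi^2$ and $1/\xi$, where $\xi$ is the heat at a site. Neither has exponential moments; see [Hey26] for the effect of the first on large deviations. We instead estimate the entropy production variationally, with test functions that are cut off in hot and cold blocks. The error caused by this cutoff in the particle current is cancelled exactly by a term in the test function for the heat current. This is a microscopic counterpart of the truncations used for weak–strong uniqueness in [Fis17, Hop22].

Our results require bounded concentrations, whereas the main theorems of [HKM24] concern unbounded ones. We do not treat boundaries or interfaces, and we do not know whether the condition $a>a_*$ can be removed.

Section 2 introduces the lattice gas, and Section 3 states the results and gives examples. The continuum system is analyzed in Section 4. Section 5 proves the hydrodynamic limit on bounded time intervals, and Section 6 makes it uniform in time. The auxiliary results of Section 2 are proved in Section 7.

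## 2 Energy and entropy of the lattice gas

**Configurations and energy.** Let $\Omega_N:=(N^{-1}\mathbb Z/\mathbb Z)^d\subset\Omega$, where $N$ is always assumed to be sufficiently large. Let $e_k$ be the $k$-th unit vector divided by $N$. We write $\nabla_kv(x):=N(v(x+e_k)-v(x))$ and $\nabla_N=(\nabla_k)_k$. The negative adjoint of $\nabla_N$ is $\operatorname{div}_N$, and $\Delta_N:=\operatorname{div}_N\nabla_N$.

A configuration $\omega=(n_x,\xi_x)_{x\in\Omega_N}$ consists of occupation numbers $n_x\in\mathsf X\cap\{0,1\}^I$ and thermal energies $\xi_x>0$. Its potential $\psi$ and its energy $\mathsf H$ are given by
$$
-\Delta_N\psi_x=\rho_x:=q\cdot n_x+D(x)-\bar\rho,\qquad
\mathsf H:=\sum_x\Big(\xi_x+\varepsilon\cdot n_x+\tfrac12|\nabla_N\psi_x|^2\Big),
$$
where the number $\bar\rho$ is determined by $\sum_x\rho_x=0$. The reference measure $\lambda$ is the product of the counting measure in $n$ and of $\prod_x\xi_x^{a-1}\mathrm d\xi_x/\Gamma(a)$. For integer $a$, the latter is the density of states of $a$ harmonic oscillators per site.

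**Dynamics.** The *work* $w$ of a change $n\to n'$ is the resulting increment of $\mathsf H-\sum_x\xi_x$. *Performing the change at $x$* means replacing $n$ by $n'$ and $\xi_x$ by $\xi_x-w$. We use the heat-bath function
$$
\phi(z):=\frac{2(1-z)_+^{a-1}}{1+(1-z)_+^{a-1}} .
$$
On all of $\mathbb R$, it satisfies
$$
0\le\phi\le2,\qquad(1+|z|)|\phi'(z)|\le C,\qquad\phi(z)=1-\tfrac{a-1}2z+O(z^2).\tag{2.1}
$$
The lattice gas is the Markov jump process with the following *moves*. We denote its generator by $L$.

1. *Heat exchange.* At rate $2m_0N^2$, the sum $\xi_x+\xi_{x+e_k}$ is redistributed between the two sites in a $\mathrm{Beta}(a,a)$ proportion.
2. *Hopping.* At rate $m_gN^2\phi(w/\xi_x)$, the exchange of $(n_x)_g$ and $(n_{x+e_k})_g$ is performed at $x$.
3. *Reactions.* For each $r$ and $g$, fix two lists of the reactants and of the products in $g$, with multiplicity. They have equal length because $\gamma^r\in\mathsf T$. Suppose that the sites $x,x+e_1,\dots$ display the reactant lists on all sublattices. Then their replacement by the product lists is performed at $x$ at rate $\kappa_r\phi(w/\xi_x)$. The backward reaction is defined in the same way and belongs to the same move.

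The rates are bounded for fixed $N$, and $\mathsf H$ and $\bar\rho$ are conserved. Every move is reversible with respect to $\lambda$. For hopping and reactions, this follows from
$$
\xi^{a-1}\phi(w/\xi)=(\xi')^{a-1}\phi(-w/\xi')\qquad\text{if }\xi>0\text{ and }\xi'=\xi-w>0.\tag{2.2}
$$
The same identity gives (1.2) for
$$
K(w,\theta):=\int_0^\infty\phi(w/\xi)\,\frac{\xi^{a-1}\mathrm e^{-\xi/\theta}}{\Gamma(a)\theta^a}\,\mathrm d\xi.\tag{2.3}
$$

**Lemma 2.1 (Field and work).** *The following statements hold uniformly in $N$ and in the configuration.*

*(a) We have $|\nabla_N\psi|\le C$ and $\sum_x|\nabla_k\nabla_k\psi_x|^2\le CN^d$.*

*(b) A hop changes $\nabla_N\psi$ by at most $C/N$ at every site. With $\sigma:=(n_x-n_{x+e_k})_g$, its work is*
$$
w=\frac1N(q\cdot\sigma)\nabla_k\psi_x+\frac{1-N^{-d}}{2dN^2}(q\cdot\sigma)^2.\tag{2.4}
$$

*(c) The work of a forward or backward reaction is $\pm\varepsilon\cdot\gamma^r+O(1/N)$.*

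**Local Gibbs states.** We call $Z=(c,\theta)$ a *regular state* if it is smooth, $c$ takes values in $\mathsf X$, all $c_i$ and $\theta$ are positive, and $\int_\Omega(q\cdot c+D)\,\mathrm dx=0$. For such a state we set
$$
y:=(\log c_i)_i,\qquad\eta:=1/\theta,\qquad A:=\nabla y+\eta\,q\otimes\nabla\Psi,\qquad\zeta:=\mathrm{Pr}_{\mathsf T}\big(y+\eta(\varepsilon+\Psi q)\big),
$$
where $\mathrm{Pr}_{\mathsf T}$ is the orthogonal projection. Then $\ker\chi(c)=\mathsf T^\perp$, and
$$
\chi(c)\nabla y=\nabla c,\qquad j=-\mathsf m\chi(c)A,\qquad\log(R_r^-/R_r^+)=\gamma^r\cdot(y+\eta\varepsilon)=\gamma^r\cdot\zeta.\tag{2.5}
$$
The *local Gibbs state* of $Z$ is the product probability measure $\nu_Z=f\lambda$ with
$$
\log f=\sum_x\big(y(x)\cdot n_x-\eta(x)\xi_x+a\log\eta(x)\big).\tag{2.6}
$$

Let $\mu_t=F_t\lambda$ be the law of the process and $\mathbb E$ the corresponding expectation. We abbreviate $\langle v_x\rangle:=N^{-d}\sum_x\mathbb Ev_x$. Given regular states $Z(t)$, define the relative entropy per site and the Gibbs entropy by
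$$
h_N(t):=N^{-d}H(\mu_t\,|\,\nu_{Z(t)}),\qquad\mathsf S_N(t):=-\int F_t\log F_t\,\mathrm d\lambda,
$$
where $H(\mu|\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\,\mathrm d\mu$. In estimates for the lattice gas, constants depend only on the model and on bounds for $1/c_i$, $1/\theta$, $Z$ and finitely many derivatives of $Z$.

Put $\ell:=\lfloor N^{1/4}\rfloor$. The block
$$
Q_x:=\Big\{x+\sum_kl_ke_k\ \Big|\ l_1\in\{0,\dots,\ell+1\},\ l_2,\dots,l_d\in\{0,1\}\Big\}
$$
has $M=2^{d-1}(\ell+2)$ sites. Its empirical concentrations and temperature are
$$
\hat c_x:=\frac1M\sum_{z\in Q_x}n_z,\qquad\hat\theta_x:=\frac1{aM}\sum_{z\in Q_x}\xi_z .
$$
We measure their distance from $Z$ by
$$
\mathsf d_x:=|\hat c_x-c(x)|^2+\min\big\{|\hat\theta_x-\theta(x)|,\,|\hat\theta_x-\theta(x)|^2\big\}.
$$

**Lemma 2.2 (Block averages).** *For every regular state $Z$ and every law $\mu$,*
$$
\big\langle\mathsf d_x+|\nabla_N\psi_x-\nabla\Psi(x)|^2+\bar\rho^2\big\rangle\le C\big(N^{-d}H(\mu|\nu_Z)+1/\ell\big).
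$$

**Entropy production.** A move with rate kernel $\mathsf k(\omega,\mathrm d\omega')$ produces the entropy
$$
\mathcal I_{\mathsf k}:=\frac12\iint(F-F')\log\frac F{F'}\;\mathsf k(\omega,\mathrm d\omega')\,\lambda(\mathrm d\omega),
$$
where $F=F_t$ and a prime denotes evaluation at $\omega'$. Let $\mathcal I$ be the sum over all moves.

**Lemma 2.3 (Entropy production).** *Let $h_N(0)\le1$. Then $\mathsf S_N$ is finite and non-decreasing, and for all $t\geq0$,*
$$
\langle\xi_x\rangle\le C,\qquad\int_0^t\mathcal I\,\mathrm dt'\le\mathsf S_N(t)-\mathsf S_N(0)\le CN^d.\tag{2.7}
$$
*If $Y(\omega,\omega')$ is bounded and antisymmetric on the transitions of a move, then*
$$
\mathcal I_{\mathsf k}\ge\mathbb E\int\big(Y-\tfrac18Y^2\big)\,\mathsf k(\omega,\mathrm d\omega'),\tag{2.8}
$$
$$
\mathcal I_{\mathsf k}\ge\mathbb E\int\big(Y+1-\mathrm e^{-Y}\big)\,\mathsf k(\omega,\mathrm d\omega').\tag{2.9}
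$$

## 3 Main results

### 3.1 Global solutions and equilibration

Fix a regular state $Z^0=(c^0,\theta^0)$. Along (1.1), the energy is conserved and $\int_\Omega c\,\mathrm dx$ stays in the stoichiometric class
$$
\mathsf P:=\Big(\int_\Omega c^0\,\mathrm dx+\operatorname{span}\{\gamma^r\}\Big)\cap\mathsf X .
$$
This includes the conservation of charge. Let $\mathcal M$ be the set of integrable $Z:\Omega\to\mathsf X\times(0,\infty)$ with $\int_\Omega c\,\mathrm dx\in\mathsf P$ and $\mathcal E(Z)=\mathcal E(Z^0)$.

**Hypotheses 3.1.**

* **(H1)** *Heat capacity:*
$$
a>a_*:=\sum_g(|g|-1)\Big(\frac{\sqrt d}2+\frac{d\,m_g}{8m_0}\Big).
$$
* **(H2)** *No boundary equilibria:* whenever $c\in\mathsf P$ has a vanishing component, there is a reaction $r$ for which exactly one of $c^{\alpha^r}$ and $c^{\beta^r}$ vanishes.

The constant $a_*$ does not depend on the initial state, the charges, the doping or the reactions. Hypothesis (H2) is a form of the siphon condition of [ADS07].

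**Theorem 3.2 (Global solutions and the maximum-entropy principle).** *Let $Z^0$ be a regular state and assume (H1).*

*(a) System (1.1) has a unique global smooth solution $Z(t)$ consisting of regular states with $Z(0)=Z^0$. The functions $\theta$ and $1/\theta$ and all derivatives of $Z$ are bounded on $[0,\infty)\times\Omega$.*

*(b) If (H2) holds as well, then $\mathcal S$ has a unique maximizer $Z_*$ on $\mathcal M$. It is a regular state with constant temperature, and*
$$
\|Z(t)-Z_*\|_{C^k(\Omega)}\le C_k\,\mathrm e^{-t/C}\qquad\text{for all }t\ge0,\ k\in\mathbb N_0 .
$$

### 3.2 Derivation from the lattice gas

Assume that $h_N(0)\le1$, and put
$$
\epsilon_N:=h_N(0)+N^{-1/8}.
$$
For instance, $\epsilon_N=N^{-1/8}$ if the gas starts from $\nu_{Z^0}$. The central result of the paper is the following.

**Theorem 3.3 (Hydrodynamic limit, uniformly in time).**

*(a) Let $Z$ be any smooth solution of (1.1) on $[0,T]$ consisting of regular states. Then*
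$$
h_N(t)\le C\mathrm e^{Ct}\epsilon_N\qquad\text{for }t\in[0,T].
$$

*(b) Assume (H1) and (H2), and let $Z$ be the solution from Theorem 3.2. There are $C,\delta>0$, independent of $N$, such that*
$$
\sup_{t\ge0}h_N(t)\le C\epsilon_N^\delta .
$$

Under (H1) alone, part (a) applies to all regular initial states and all $T<\infty$. We have not optimized the exponents.

**Corollary 3.4 (Microscopic maximum-entropy principle).** *In the situation of Theorem 3.3(b), for all $t\ge0$,*
$$
\big\langle|\hat c_x-c|+|\hat\theta_x-\theta|+|\nabla_N\psi_x-\nabla\Psi|\big\rangle+\big|N^{-d}\mathsf S_N(t)-a-\mathcal S(Z(t))\big|\le C\epsilon_N^{\delta/2},
$$
*where $c$, $\theta$ and $\nabla\Psi$ are evaluated at $(t,x)$. If $h_N(0)\to0$ and $t_N\to\infty$ is any sequence, the empirical fields at time $t_N$ therefore converge to those of $Z_*$, and*
$$
N^{-d}\mathsf S_N(t_N)\longrightarrow a+\max_{\mathcal M}\mathcal S .
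$$

### 3.3 Examples

**Example 3.5 (Semiconductors).** Take two sublattices, one for electrons and one for holes, each with its own vacancy. Generation and recombination turn two vacancies into an electron–hole pair and back, and $\varepsilon\cdot\gamma$ is the band gap. On $\mathsf P$, the difference of the two carrier concentrations is a constant in $(-1,1)$, which gives (H2). Auger reactions may be added, since they do not change $\mathsf P$. If $d=3$ and $m_g\le m_0$, then $a_*\le\sqrt3+\frac34<3$. Thus three oscillators per site suffice, for arbitrary doping and arbitrarily large data.

**Example 3.6 (Electrolytes).** A single sublattice containing a solvent and any number of ions of arbitrary valences gives a size-exclusion model. Without reactions, (H2) holds because $\mathsf P$ is one positive point. It also holds for a single reaction in which no species appears on both sides. Indeed, at one end of the segment $\mathsf P$ only reactants vanish, and at the other end only products.

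## 4 Analysis of the continuum system

### 4.1 Local solutions and the entropy balance

Set $\tilde\rho:=\mathsf mq\cdot c$. By Poisson's equation, the Joule term is
$$
-(q\otimes\nabla\Psi):j=\operatorname{div}(\tilde\rho\nabla\Psi)+\tilde\rho\,(q\cdot c+D)+\eta\,(q\cdot\mathsf m\chi q)\,|\nabla\Psi|^2.\tag{4.1}
$$
Hence (1.1) has the semilinear form
$$
\dot Z-\operatorname{diag}(\mathsf m,m_0)\Delta Z=\operatorname{div}\mathsf f_1(Z,\nabla\Psi)+\mathsf f_0(x,Z,\nabla\Psi),\tag{4.2}
$$
where $\mathsf f_0$ and $\mathsf f_1$ are smooth for $\theta>0$. The operator $\nabla\Delta^{-1}$ is convolution with an integrable kernel, so it is bounded on all spaces $C^\tau(\Omega)$, $\tau\ge0$. A contraction argument for Duhamel's formula gives a unique local solution. It is smooth and can be continued as long as $|Z|$ and $1/\theta$ stay bounded. The sublattice sums and the total charge are preserved.

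While $c\in\mathsf X$, the drift flux of species $i$ and all its loss terms contain the factor $c_i$. By the minimum principle, $c_i$ therefore stays positive during the whole lifespan. In particular, $c$ and $\nabla\Psi$ are bounded uniformly in time.

Using (2.5), we compute
$$
\dot s=am_0\Delta\log\theta+\operatorname{div}(j^\top y)+\mathsf p,\tag{4.3}
$$
where
$$
\mathsf p:=am_0|\nabla\log\theta|^2+A:\mathsf m\chi A+\sum_r(R_r^+-R_r^-)\log\frac{R_r^+}{R_r^-}\ \ge0 .
$$
Thus $\frac{\mathrm d}{\mathrm dt}\mathcal S=\mathcal P:=\int_\Omega\mathsf p\,\mathrm dx\ge0$. Since the energy is conserved and $s\le a\theta+C$, we obtain, uniformly in time,
$$
\|\theta(t)\|_{L^1}+\|s(t)\|_{L^1}\le C.\tag{4.4}
$$

### 4.2 A lower bound for the temperature

**Proposition 4.1 (Uniform positivity).** *Under (H1), the temperature is bounded below by a positive constant during the whole lifespan.*

*Proof.* Let $G_\tau$ be the kernel of $\mathrm e^{\tau m_0\Delta}$ on $\Omega$. Then
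$$
\int_\Omega\frac{|\nabla G_\tau|^2}{G_\tau}\,\mathrm dx\le\frac d{2m_0\tau},\qquad\|\partial_\tau G_\tau\|_{L^1}\le\frac{\sqrt{d/2}}\tau.\tag{4.5}
$$
On $\mathbb R^d$, the first bound is an identity. The second holds there because $2\tau\,\partial_\tau\log G_\tau$ has mean zero and variance $2d$ under $G_\tau$. Both bounds survive periodization, by the Cauchy–Schwarz and triangle inequalities.

*Step 1: Averages of the temperature.* Write $s=a\log\theta+s_0(c)$. We have
$$
0\le s_0\le\log2\sum_g(|g|-1).\tag{4.6}
$$
The inequality $z^2\le\frac12\cosh^2z$, applied with $z=\frac12\log(c_i/c_{i'})$, gives
$$
y\cdot\chi_gy=\sum_{i<i'\text{ in }g}c_ic_{i'}\log^2\frac{c_i}{c_{i'}}\le\frac12\sum_{i<i'\text{ in }g}(c_i+c_{i'})^2\le\frac{|g|-1}2.\tag{4.7}
$$

Fix $x_0$, $t$ and $\tau\in(0,1]$, and test (4.3) at times $t'\le t$ with $G:=G_{t+\tau-t'}(x_0-\cdot)$. The terms linear in $\log\theta$ cancel. Young's inequality yields
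$$
\begin{aligned}
\frac{\mathrm d}{\mathrm dt'}\int_\Omega Gs\,\mathrm dx&=\int_\Omega\big(s_0\,\partial_{t'}G-\nabla G\cdot j^\top y+G\mathsf p\big)\mathrm dx\\
&\ge\int_\Omega\Big(s_0\,\partial_{t'}G-\frac{y\cdot\mathsf m\chi y}4\,\frac{|\nabla G|^2}G\Big)\mathrm dx\ \ge\ -\frac{a_*}{2(t+\tau-t')}.
\end{aligned}
$$
In the last step, we subtracted from $s_0$ the midpoint of the interval in (4.6). We then used (4.5), (4.7) and $\log2/(2\sqrt2)<\frac14$.

Integrate from $t_1:=(t-1)_+$ to $t$. At time $t_1$ we have $\int_\Omega Gs\,\mathrm dx\ge-C$. This follows from the boundedness of the initial entropy density if $t_1=0$, and from (4.4) and $G_{1+\tau}\le C$ otherwise. Hence
$$
G_\tau*s(t)\ge-C+\frac{a_*}2\log\tau .
$$
By (4.6) and Jensen's inequality, there is $c_1>0$ such that
$$
G_\tau*\theta(t)\ge c_1\tau^{a_*/(2a)}.\tag{4.8}
$$

*Step 2: The amount of cooling.* The last term in (4.1) is non-negative. The functions $\tilde\rho\nabla\Psi$, $\tilde\rho\,(q\cdot c+D)$ and $R_r$ are bounded independently of $\theta$. Duhamel's formula and $\|\nabla G_\tau\|_{L^1}\le C\tau^{-1/2}$ therefore give
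$$
\theta(t+\tau)\ge G_\tau*\theta(t)-C_1\sqrt\tau\qquad\text{for }\tau\le1.\tag{4.9}
$$

Since $a_*/(2a)<\frac12$, we can fix $\tau_0\in(0,1]$ with
$$
2C_1\sqrt{\tau_0}\le\min\big\{c_1\tau_0^{a_*/(2a)},\ \min_\Omega\theta^0\big\}.
$$
Then $\theta\ge C_1\sqrt{\tau_0}$. Up to time $\tau_0$, this follows from (4.9) with $t=0$. Afterwards, it follows from (4.8) and (4.9) with $\tau=\tau_0$. ∎

*Proof of Theorem 3.2(a).* By Proposition 4.1, the terms $\mathsf f_0$ and $\mathsf f_1$ in (4.2) are bounded uniformly in time. Duhamel's formula on $[(t-1)_+,t]$ and (4.4) then bound $\theta$ from above. So the solution is global.

We apply the same formula repeatedly, using $\|G_\tau*\operatorname{div}v\|_{C^{k+1/2}}\le C\tau^{-3/4}\|v\|_{C^k}$ for $k\in\frac12\mathbb N_0$. This gives uniform bounds on all spatial derivatives. The equation then bounds the time derivatives. ∎

### 4.3 Convergence to the entropy maximizer

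Let $Z,Z'\in\mathcal M$, with $Z$ regular, and put
$$
\mathcal B(Z'|Z):=\int_\Omega\Big(\sum_ic_i'\log\frac{c_i'}{c_i}+a\Big(\frac{\theta'}\theta-1-\log\frac{\theta'}\theta\Big)\Big)\mathrm dx\ \ge0 .
$$
Let $\Theta:=a(\theta'-\theta)+(\varepsilon+\Psi q)\cdot(c'-c)$. Expanding $\mathcal S$ and the identity $\mathcal E(Z')=\mathcal E(Z)$ gives
$$
\begin{aligned}
\mathcal S(Z)-\mathcal S(Z')&=\mathcal B(Z'|Z)+\int_\Omega\big(\zeta\cdot(c'-c)-\eta\Theta\big)\mathrm dx,\\
\int_\Omega\Theta\,\mathrm dx&=-\tfrac12\|\nabla(\Psi'-\Psi)\|_{L^2}^2 .
\end{aligned}\tag{4.10}
$$

*Proof of Theorem 3.2(b).*

*Step 1: A positive limit point.* Since $\int_0^\infty\mathcal P\,\mathrm dt<\infty$, there are times $t_l\to\infty$ with $\mathcal P(t_l)\to0$. By part (a), we may assume that $Z(t_l)\to Z_*\in\mathcal M$ in $C^\infty$. The bound
$$
|\nabla\theta|^2+|j|^2+\sum_r|R_r|^2\le C\mathsf p
$$
shows that $\theta_*$ is a positive constant and that $j$ and all $R_r$ vanish at $Z_*$.

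The equation $j=0$ has the form $\nabla c_{*,i}=c_{*,i}v_i$ with smooth $v_i$. So each $c_{*,i}$ is either positive or identically zero. The mean $\bar c_*\in\mathsf P$ has the same vanishing components. Since $R_r=0$, the monomials $\bar c_*^{\,\alpha^r}$ and $\bar c_*^{\,\beta^r}$ vanish simultaneously for every $r$. By (H2), $Z_*$ is regular. Now (2.5) shows that $\zeta_*$ is constant and orthogonal to all $\gamma^r$.

*Step 2: Maximality.* For $Z'\in\mathcal M$, we thus have $\int_\Omega\zeta_*\cdot(c'-c_*)\,\mathrm dx=0$. By (4.10),
$$
\mathcal S(Z_*)-\mathcal S(Z')=\mathcal B(Z'|Z_*)+\frac{\eta_*}2\|\nabla(\Psi'-\Psi_*)\|^2_{L^2}.\tag{4.11}
$$
This is the form of relative entropy used in [Kni25]. It shows that $Z_*$ is the unique maximizer.

The function $\mathcal H(t):=\mathcal S(Z_*)-\mathcal S(Z(t))$ is non-increasing and tends to zero along $(t_l)$. It also satisfies $\|Z(t)-Z_*\|_{L^2}^2\le C\mathcal H(t)$. By interpolation, $Z(t)\to Z_*$ in $C^\infty$. In particular, all $c_i$ are bounded below uniformly in time.

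*Step 3: The rate.* By these bounds and (2.5),
$$
\|\nabla\eta\|_{L^2}^2+\|\nabla\zeta\|_{L^2}^2+\sum_r\|\gamma^r\cdot\zeta\|_{L^2}^2\le C\mathcal P .
$$
Let $\tilde\eta>0$ be the mean of $\eta$. Let $\tilde\zeta$ be the projection of the mean of $\zeta$ onto the orthogonal complement of $\operatorname{span}\{\gamma^r\}$. Poincaré's inequality gives $\|\eta-\tilde\eta\|_{L^2}+\|\zeta-\tilde\zeta\|_{L^2}\le C\sqrt{\mathcal P}$.

Apply (4.10) with $Z=Z(t)$ and $Z'=Z_*$. Since $\mathcal B\ge0$ and $\int_\Omega\Theta\,\mathrm dx\le0$,
$$
\mathcal H\le\int_\Omega\big((\eta-\tilde\eta)\Theta-(\zeta-\tilde\zeta)\cdot(c_*-c)\big)\mathrm dx\le C\sqrt{\mathcal P}\sqrt{\mathcal H}.
$$
Hence $\dot{\mathcal H}=-\mathcal P\le-\mathcal H/C$. Interpolation completes the proof. ∎

## 5 The hydrodynamic limit by the relative entropy method

Let $Z$ be as in Theorem 3.3(a), and let $f=f_t$ be given by (2.6). The function $\log f$ grows at most linearly in the conserved quantity $\mathsf H$, so Dynkin's formula applies to it. Together with (2.7), this gives
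$$
h_N(t)-h_N(0)\le\int_0^t\mathcal J\,\mathrm dt',\qquad\mathcal J:=-N^{-d}\big(\mathcal I+\mathbb E(\partial_t+L)\log f\big).\tag{5.1}
$$
We estimate $\mathcal J$ at a fixed time at which $\mathcal I<\infty$.

### 5.1 Cutting off hot and cold blocks

Choose $b_0,b\in C_c^\infty((0,\infty);[0,1])$ such that $b_0=1$ on $[\frac12\inf\theta,2\sup\theta]$ and $b=1$ on an open interval containing $\operatorname{supp}b_0$. For a set $\Lambda$ of $\ell$ sites, let $\vartheta(\Lambda):=\frac1{a\ell}\sum_{z\in\Lambda}\xi_z$. We put
$$
\Lambda_x:=\{x+e_1,\dots,x+\ell e_1\},\qquad\vartheta_x:=\vartheta(\Lambda_x),\qquad b_x:=b(\vartheta_x),
$$
and define the bounded vectors $A_k^N:=\nabla_ky+\eta\,(\nabla_k\psi)\,q$. We treat the three kinds of moves in turn.

**Hopping.** By (2.4), the hop $(x,k,g)$ increases $\log f$ by $\Xi/N$, where
$$
\Xi=\sigma\cdot A_k^N(x)+\eta(x)\frac{1-N^{-d}}{2dN}(q\cdot\sigma)^2 .
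$$
It leaves $b_x$ unchanged, because $x\notin\Lambda_x$. We may therefore use $Y=-(1+b_x)\Xi/N$ in (2.8). Writing $\phi=\phi(w/\xi_x)$, we find that this move contributes to $N^d\mathcal J$ at most
$$
m_g\,\mathbb E\Big[\phi\Big(b_xN\Xi+\tfrac18(1+b_x)^2\Xi^2\Big)\Big].
$$
In the first term, split $\phi=1+(\phi-1)$. Summation by parts gives
$$
\sum_{x,k,g}m_gb_xN\sigma\cdot A_k^N=\sum_xb_x\,\mathsf mn_x\cdot\operatorname{div}_NA^N+\mathsf C,\qquad
\mathsf C:=\sum_{x,k}\mathsf mn_{x+e_k}\cdot A_k^N(x)\,\nabla_kb_x .
$$
All hops together thus contribute at most $\mathbb E[\mathsf C+\sum_xV_x^{\rm hop}]$, where
$$
V_x^{\rm hop}:=b_x\mathsf mn_x\cdot\operatorname{div}_NA^N+\sum_{k,g}m_g\Big(b_x\eta\frac{1-N^{-d}}{2d}(q\cdot\sigma)^2+b_xN(\phi-1)\Xi+\frac{(1+b_x)^2}8\phi\,\Xi^2\Big).
$$

**Heat exchange.** The commutator $\mathsf C$ still contains a factor $N$. We cancel it with the entropy production of the heat exchange. For fixed $x$ and $k$, define
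$$
B(v):=b(v)\Big(-av\,\nabla_k\eta(x)+\frac1{2m_0}\mathsf mn_{x+e_k}\cdot A_k^N(x)\Big),\qquad v>0 .
$$
This function depends on $n$ but not on $\xi$.

We transform $\Lambda_x$ into $\Lambda_{x+e_k}$ one site at a time. With $z_l:=x+(\ell+1-l)e_1$, let
$$
\Lambda^l:=\{z_1+e_k,\dots,z_l+e_k,z_{l+1},\dots,z_\ell\}\subset Q_x,\qquad
\Upsilon_{k,l}:=\ell\big(B(\vartheta(\Lambda^l))-B(\vartheta(\Lambda^{l-1}))\big).
$$
Let $P=P_{k,l}$ be the Markov operator of the heat exchange between $z_l$ and $z_l+e_k$. Swapping the energies of these two sites changes the sign of $\Upsilon=\Upsilon_{k,l}$, so $P\Upsilon=0$. By (2.8) with $Y=(\Upsilon-\Upsilon')/N$, the entropy production of this exchange is at least
$$
m_0\,\mathbb E\big[2N\Upsilon-\tfrac14(\Upsilon^2+P(\Upsilon^2))\big].
$$

Average over $l=1,\dots,\ell$ and sum over $x$ and $k$. Every bond receives total weight one. The linear terms telescope to
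$$
2m_0\sum_{x,k}N\big(B(\vartheta_{x+e_k})-B(\vartheta_x)\big)=2am_0\sum_x\vartheta_xb_x\Delta_N\eta+\mathsf C .
$$
Hence minus the total entropy production of the heat exchange is at most $\mathbb E[-\mathsf C+\sum_xV_x^{\rm heat}]$, where
$$
V_x^{\rm heat}:=-2am_0\vartheta_xb_x\Delta_N\eta+\frac{m_0}{4\ell}\sum_{k,l}\big(\Upsilon_{k,l}^2+P_{k,l}(\Upsilon_{k,l}^2)\big).
$$

The generator of the heat exchange maps $\xi_x$ to $m_0\Delta_N\xi_x$. Since $\dot y\cdot c=0$, its contribution to $-L\log f$ and the term $-\partial_t\log f$ add up to $\sum_xU_x$, with
$$
U_x:=-\dot y\cdot(n_x-c)+\dot\eta\,(\xi_x-a\theta)+m_0\xi_x\Delta_N\eta .
$$

**Reactions.** We use (2.9) with the bounded function $Y=\log(f/f')$. Let $\mathbf 1^\pm_{r,x}$ indicate that the reactant lists, respectively the product lists, are displayed at $x$. The reactions contribute at most $\mathbb E\sum_xV_x^{\rm reac}$, where
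$$
V_x^{\rm reac}:=\sum_{r,\pm}\kappa_r\mathbf 1_{r,x}^\pm\,\phi(w/\xi_x)\,(f'/f-1).
$$
By Lemma 2.1(c) and (2.5), we have $\log(f'/f)=\pm\gamma^r\cdot\zeta+O(1/N)$.

When we add the three contributions, the commutator cancels. With $V_x:=V_x^{\rm hop}+V_x^{\rm heat}+V_x^{\rm reac}$, we obtain
$$
\mathcal J\le\langle U_x+V_x\rangle.\tag{5.2}
$$

### 5.2 Local equilibrium

Fix $x$. Let $\Pi$ be the conditional expectation under $\lambda$ given $n$, $\hat\theta_x$ and the energies outside $Q_x$. Let $M\iota_x$ be the sum of the entropy productions of all heat exchanges and hops inside $Q_x$. Counting the blocks that contain a given bond shows that
$$
\sum_x\iota_x\le\mathcal I.\tag{5.3}
$$

We use the following spectral gap estimate, which is [Sas15, Theorem 1] with $m=0$; see also [GKS12]. Consider independent Gamma variables of shape $a$ on a path of $M$ sites, conditioned on their sum. If $P_1,\dots,P_{M-1}$ are the heat exchange operators of the bonds, then
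$$
\operatorname{Var}(u)\le C(a)M^2\sum_l\|u-P_lu\|_{L^2}^2,\tag{5.4}
$$
uniformly in the value of the sum.

**Lemma 5.1 (One-block estimates).**

*(a) If $|V|\le CN$ and $\Pi(V^2)\le C$, then*
$$
|\mathbb E(V-\Pi V)|\le C\ell^3N^{-1}(1+\iota_x).
$$

*(b) Let $W=W(n,\hat\theta_x)$ satisfy $|W|+|\partial_{\hat\theta}W|\le C$ and vanish for $\hat\theta_x\le1/C$. Let $\tau$ permute the sites of $Q_x$, separately on each sublattice. Then*
$$
\big|\mathbb E\big(W(\tau n,\hat\theta_x)-W(n,\hat\theta_x)\big)\big|\le C\ell^{7/2}N^{-1}(1+\iota_x).
$$

*Proof.* (a) Let $u:=\sqrt F$ and $u_\perp:=u-\Pi u$. The block $Q_x$ has a Hamiltonian path. By (5.4) and $(F-F')\log(F/F')\ge4(u-u')^2$,
$$
\|u_\perp\|_{L^2(\lambda)}^2\le C\ell^3N^{-2}\iota_x.\tag{5.5}
$$
Since $V-\Pi V$ integrates to zero against $(\Pi u)^2$, we have
$$
|\mathbb E(V-\Pi V)|=\Big|\int(V-\Pi V)(2u_\perp\Pi u+u_\perp^2)\,\mathrm d\lambda\Big|\le2\|\Pi(V^2)\|_\infty^{1/2}\|u_\perp\|+2\|V\|_\infty\|u_\perp\|^2.\tag{5.6}
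$$
Inserting (5.5) proves (a).

(b) The map $\tau$ is a product of at most $C\ell^2$ nearest-neighbor exchanges, each of which preserves the assumptions on $W$. Consider one such exchange $n\to n'$. Let $\omega\to\omega'$ be the associated hop and $\phi$ its rate factor. Since the hop changes $\hat\theta_x$ by $O(1/N)$,
$$
W(n',\hat\theta_x)-W(n,\hat\theta_x)=\phi\,\big(W(\omega')-W(\omega)\big)+O(1/N)+O\big(\mathbf 1_{\{\hat\theta_x>1/C\}}|1-\phi|\big).
$$
Apply (2.8) to multiples of $W(\omega')-W(\omega)$ and optimize the multiple. This bounds the expectation of the first term in absolute value by $C\sqrt{\ell\iota_x}/N$.

For the last term, $|1-\phi|\le\min\{1,C/(N\xi_z)\}$ with some $z\in Q_x$, and $\Pi(\xi_z^{-1})\le C/\hat\theta_x$. By (5.6) and $\|u_\perp\|\le1$, its expectation is at most $C/N+C\|u_\perp\|$. Each exchange therefore costs at most $C\ell^{3/2}N^{-1}(1+\iota_x)$. ∎

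We next compute the local equilibrium average of $V_x$. For $\hat X=(\hat c,\hat\theta,p,\varrho)\in\mathsf X\times(0,\infty)\times\mathbb R^d\times\mathbb R$, set $\hat A_k:=\partial_ky+\eta p_kq$ and
$$
\begin{aligned}
\hat V(\hat X):={}&am_0\big(\hat\theta^2|\nabla\eta|^2-2\hat\theta\Delta\eta\big)+\mathsf m\hat c\cdot\big(\Delta y+(\nabla\eta\cdot p-\eta\varrho)q\big)\\
&+\sum_k\Big(\hat A_k-\frac{p_k}{\hat\theta}q\Big)\cdot\mathsf m\chi(\hat c)\hat A_k+\sum_{r,\pm}R_r^\pm(\hat c,\hat\theta)\big(\mathrm e^{\pm\gamma^r\cdot\zeta}-1\big).
\end{aligned}\tag{5.7}
$$
The empirical value of $\hat X$ is $\hat X_x:=(\hat c_x,\hat\theta_x,\nabla_N\psi_x,\varrho_x)$, where $\varrho_x:=q\cdot\hat c_x+D(x)-\bar\rho$.

**Proposition 5.2 (Replacement).** *There is a constant $C_0$ such that*
$$
\langle V_x\rangle\le\big\langle b_0(\hat\theta_x)\hat V(\hat X_x)+C_0(1-b_0(\hat\theta_x))\big\rangle+CN^{-1/8}(1+N^{-d}\mathcal I).
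$$

*Proof.* Write $\hat\theta=\hat\theta_x$. Under $\Pi$, the energies in $Q_x$ can be represented as
$$
\xi_z=\hat\theta\,\mathsf g_z/\bar{\mathsf g},\qquad\bar{\mathsf g}:=\frac1{aM}\sum_{z\in Q_x}\mathsf g_z,\tag{5.8}
$$
where the $\mathsf g_z$ are independent Gamma variables of shape $a$ and scale one. In every fixed moment, $\bar{\mathsf g}^{\pm1}=1+O(\ell^{-1/2})$. Since $a>2$, we obtain for $z\ne z'$
$$
\begin{gathered}
\Pi(\xi_z^{-2})\le C\hat\theta^{-2},\qquad(a-1)\,\Pi(\xi_z^{-1})=\frac{1+O(1/\ell)}{\hat\theta},\\
\Pi\big((\xi_z-\xi_{z'})^2\big)=2a\hat\theta^2\big(1+O(\ell^{-1/2})\big).
\end{gathered}\tag{5.9}
$$

*Step 1: Bounds for all values of $\hat\theta$.* The product rule gives
$$
\operatorname{div}_NA^N(x)=\Delta_Ny+\Big(\sum_k(\nabla_k\eta\,\nabla_k\psi)(x-e_k)-\eta\rho_x\Big)q,\tag{5.10}
$$
which is bounded. So all terms of $V_x$ are bounded, except those containing $b_xN(\phi-1)$ or $\Upsilon$.

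For the first kind, $N|\phi-1|\le\min\{N,C/\xi_x\}$. Moreover, $b_x\ne0$ implies $\hat\theta\ge1/C$, because $\Lambda_x\subset Q_x$. By (5.9), these terms have bounded second moments under $\Pi$.

For the second kind, $B$ is bounded and Lipschitz as a function of $\log v$. Hence
$$
|\Upsilon_{k,l}|\le C\ell\,\min\bigg\{1,\ \frac{\mathsf g_{z_l}+\mathsf g_{z_l+e_k}}{\sum_{z\in\Lambda^l\cap\Lambda^{l-1}}\mathsf g_z}\bigg\}.
$$
The sum has $\ell-1$ terms, so $\Pi(\Upsilon^4)\le C$. Jensen's inequality and $\Pi P=\Pi$ give the corresponding bound for $P(\Upsilon^2)$.

Thus $|V_x|\le CN$ and $\Pi(V_x^2)\le C$. By Lemma 5.1(a),
$$
\mathbb EV_x\le\mathbb E\big[b_0(\hat\theta)\,\Pi V_x+C_0(1-b_0(\hat\theta))\big]+C\ell^3N^{-1}(1+\iota_x).\tag{5.11}
$$

*Step 2: Averaging the energies.* Let $\hat\theta\in\operatorname{supp}b_0$. By (5.8) and Markov's inequality, each $\vartheta(\Lambda^l)$ lies in $\{b=1\}$, except with $\Pi$-probability $O(\ell^{-2})$. If this holds for $l-1$ and $l$, then
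$$
\Upsilon_{k,l}=-\nabla_k\eta\,(\xi_{z_l+e_k}-\xi_{z_l}).
$$
By the Cauchy–Schwarz inequality and the moment bounds above, we may therefore replace $b$ by $1$ in $\Pi V_x$, at a cost $O(1/\ell)$.

For a hop, (2.1) and (2.4) give
$$
N(\phi-1)=-\frac{a-1}{2\xi_x}(q\cdot\sigma)\nabla_k\psi_x+O\big(N^{-1}(\xi_x^{-1}+\xi_x^{-2})\big).
$$
For a reaction, $\phi(w/\xi_x)=\phi(\pm\varepsilon\cdot\gamma^r/\xi_x)+O(1/(N\xi_x))$. The leading term is Lipschitz in $\log\xi_x$ by (2.1). By (5.8), its $\Pi$-average is $K(\pm\varepsilon\cdot\gamma^r,\hat\theta)+O(\ell^{-1/2})$.

Using (5.9) and (5.10), we conclude that
$$
\Pi V_x=\bar V_x+O(\ell^{-1/2})+O\Big(N^{-1}\sum_k|\nabla_k\nabla_k\psi_{x-e_k}|\Big),
$$
where, with $p=\nabla_N\psi_x$,
$$
\begin{aligned}
\bar V_x:={}&am_0\big(\hat\theta^2|\nabla\eta|^2-2\hat\theta\Delta\eta\big)+\mathsf mn_x\cdot\big(\Delta y+(\nabla\eta\cdot p-\eta\rho_x)q\big)\\
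&+\sum_{k,g}\frac{m_g}2\Big(\frac\eta d(q\cdot\sigma)^2-\frac{p_k}{\hat\theta}(q\cdot\sigma)(\sigma\cdot\hat A_k)+(\sigma\cdot\hat A_k)^2\Big)\\
&+\sum_{r,\pm}\kappa_r\mathbf 1^\pm_{r,x}K(\pm\varepsilon\cdot\gamma^r,\hat\theta)\big(\mathrm e^{\pm\gamma^r\cdot\zeta}-1\big).
\end{aligned}
$$
The second error has spatial average $O(1/N)$ by Lemma 2.1(a).

*Step 3: Averaging the particles.* Apply Lemma 5.1(b) to $W=b_0(\hat\theta)\bar V_x$, and average over independent uniform permutations of the sublattices. A permutation leaves $\bar\rho$ unchanged. By Lemma 2.1(b), it changes $p$ by at most $C\ell^2/N$. Apart from $p$ and $\bar\rho$, the function $\bar V_x$ involves the occupation numbers of a bounded number of sites. These are sampled from $Q_x$ without replacement. At a cost $O(1/\ell)$, we may treat them as independent with law $\hat c=\hat c_x$.

Under this law, $\sigma\otimes\sigma$ has mean $2\chi_g(\hat c)$. The indicators $\mathbf 1_{r,x}^\pm$ have means $\hat c^{\,\alpha^r}$ and $\hat c^{\,\beta^r}$. The term $-\eta\,(\mathsf mn_x\cdot q)\rho_x$ has mean
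$$
-\eta\,(\mathsf m\hat c\cdot q)\,\varrho_x-\eta\,q\cdot\mathsf m\chi(\hat c)q .
$$
The last summand is the interaction of a particle with its own field. It cancels the mean of $\sum_{k,g}\frac{m_g\eta}{2d}(q\cdot\sigma)^2$, which comes from the second term in (2.4). What remains is $\hat V(\hat X_x)$.

Finally, $\ell^{7/2}N^{-1}+\ell^{-1/2}\le CN^{-1/8}$. Averaging (5.11) over $x$ and using (5.3) proves the proposition. ∎

### 5.3 Closing the estimate

*Proof of Theorem 3.3(a).* The term $U_x$ is affine in $(n_x,\xi_x)$, with smooth coefficients up to $O(1/N)$. Since $\langle\xi_x\rangle\le C$, we have $\langle U_x\rangle=\langle\hat U(\hat X_x)\rangle+O(\ell/N)$, where
$$
\hat U:=-\dot y\cdot(\hat c-c)+a\dot\eta\,(\hat\theta-\theta)+am_0\hat\theta\Delta\eta .
$$
Set $\Phi:=\hat U+b_0\hat V+C_0(1-b_0)$. By (5.2) and Proposition 5.2,
$$
\mathcal J\le\langle\Phi(\hat X_x)\rangle+CN^{-1/8}(1+N^{-d}\mathcal I).\tag{5.12}
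$$
We expand $\Phi$ at $X:=(c,\theta,\nabla\Psi,-\Delta\Psi)$, near which $b_0=1$.

*Step 1: The value.* By (2.5), the reaction terms vanish at $X$, and
$$
\Phi(X)=am_0\big(\theta^2|\nabla\eta|^2-\theta\Delta\eta\big)+\mathsf mc\cdot\operatorname{div}A+\nabla c:\mathsf mA=\operatorname{div}\big(A^\top\mathsf mc-am_0\theta\nabla\eta\big).
$$
Its lattice average is therefore $O(1/N)$.

*Step 2: The derivatives in $\hat c$ and $\hat\theta$.* By (2.5), the differential of the reaction terms at $X$ is
$$
\sum_rR_r\,\mathrm d\log\frac{R_r^-}{R_r^+}=\sum_rR_r\Big(\sum_i\gamma_i^r\frac{\mathrm d\hat c_i}{c_i}-\eta^2\,\varepsilon\cdot\gamma^r\,\mathrm d\hat\theta\Big).
$$
Since $2\theta|\nabla\eta|^2-\Delta\eta=\eta^2\Delta\theta$, the temperature equation gives
$$
\partial_{\hat\theta}\Phi(X)=-\eta^2\Big(a\dot\theta-am_0\Delta\theta+(q\otimes\nabla\Psi):j+\sum_rR_r\,\varepsilon\cdot\gamma^r\Big)=0 .
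$$

Let $A^i$ be the $i$-th row of $A$, and put $\bar A^g:=\sum_{i\in g}c_iA^i$. The flux of species $i\in g$ is $j_i=-m_gc_i(A^i-\bar A^g)$. For $v\in\mathsf T$, we use $\sum_{i\in g}v_i=0$ and $\sum_{i\in g}c_i\nabla y_i=0$ to obtain
$$
\begin{aligned}
\partial_{\hat c}\Phi(X)[v]&=\sum_g\sum_{i\in g}v_i\Big(-\dot y_i+m_g\operatorname{div}A^i+m_g\nabla y_i\cdot(A^i-\bar A^g)+\sum_rR_r\frac{\gamma_i^r}{c_i}\Big)\\
&=\sum_i\frac{v_i}{c_i}\Big(-\dot c_i-\operatorname{div}j_i+\sum_rR_r\gamma_i^r\Big)=0 .
\end{aligned}
$$

*Step 3: The derivatives in $p$ and $\varrho$.* With $v:=\eta\,\mathsf mq\cdot c$, formula (5.7) gives $\partial_p\Phi(X)=\nabla v$ and $\partial_\varrho\Phi(X)=-v$. The average of the linear terms is thus
$$
\big\langle\nabla v\cdot\nabla_N\psi_x-v\varrho_x\big\rangle-\big\langle\operatorname{div}(v\nabla\Psi)\big\rangle=O(\ell/N).
$$
Here we used the discrete Poisson equation in the form $\sum_x\nabla_Nv\cdot\nabla_N\psi_x=\sum_xv\rho_x$, and then replaced $n_x$ by $\hat c_x$.

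*Step 4: The remainder.* The variables $\hat c$, $p$ and $\varrho$ range over bounded sets. There, $\Phi-\hat U$ has bounded first and second derivatives, uniformly in $\hat\theta>0$. Since $\hat U$ is affine, the Taylor remainder is at most
$$
C\min\{|\hat X_x-X|,\,|\hat X_x-X|^2\}\le C\big(\mathsf d_x+|\nabla_N\psi_x-\nabla\Psi|^2+\bar\rho^2\big).
$$

Lemma 2.2 and (5.12) now yield
$$
\mathcal J\le Ch_N+CN^{-1/8}(1+N^{-d}\mathcal I).
$$
Insert this into (5.1) and use $\int_0^t\mathcal I\,\mathrm dt'\le CN^d$. Gronwall's lemma completes the proof. ∎

## 6 Relation between the hydrodynamic and the large-time limit

Gronwall's estimate is useful up to times of order $\log(1/\epsilon_N)$. By then the solution is close to $Z_*$, and we can switch to a microscopic version of (4.11). This functional is a modulated free energy in the sense of [BJW19].

*Proof of Theorem 3.3(b).* By Theorem 3.2, the bounds on $Z$ hold uniformly in time. So the constant in Theorem 3.3(a) is independent of $T$.

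Let $f_*$ be the density of $\nu_{Z_*}$, and put $h_N^*(t):=N^{-d}H(\mu_t|\nu_{Z_*})$. By (2.6), the bound $\langle\xi_x\rangle\le C$ and Theorem 3.2(b),
$$
|h_N(t)-h_N^*(t)|\le C\mathrm e^{-t/C}.\tag{6.1}
$$

We have $y_*=\zeta_*-\eta_*(\varepsilon+\Psi_*q)$ modulo $\mathsf T^\perp$, with constant $\eta_*$ and $\zeta_*$. Inserting this into (2.6) and using the discrete Poisson equation gives
$$
\log f_*=\frac{\eta_*}2\sum_x|\nabla_N(\psi-\Psi_*)|^2+\Big(\zeta_*\cdot\sum_xn_x-\eta_*\mathsf H-\eta_*\bar\rho\sum_x\Psi_*(x)\Big)+\text{const}.
$$
The expression in parentheses is conserved by the lattice gas, because $\zeta_*\cdot\gamma^r=0$. Consequently,
$$
h_N^*(t)+\frac{\eta_*}2\big\langle|\nabla_N(\psi-\Psi_*)|^2\big\rangle
$$
differs from $-N^{-d}\mathsf S_N(t)$ by a constant, and is therefore non-increasing.

Lemma 2.2, applied to $Z_*$ at time $T$, now gives $h_N^*(t)\le C(h_N^*(T)+1/\ell)$ for $t\ge T$. Together with (6.1) and part (a), this shows
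$$
\sup_{t\ge0}h_N(t)\le C\big(\mathrm e^{CT}\epsilon_N+\mathrm e^{-T/C}\big)\qquad\text{for every }T\ge0 .
$$
Since $\epsilon_N\le2$, we may choose $T\geq 0$ with $\mathrm e^{CT}=(2/\epsilon_N)^{1/2}$. The assertion follows with some $\delta\in(0,\frac12]$. ∎

*Proof of Corollary 3.4.* The bound on the empirical fields follows from Theorem 3.3(b), Lemma 2.2 and the Cauchy–Schwarz inequality. By (2.6),
$$
N^{-d}\mathsf S_N=-h_N+\big\langle-y\cdot\hat c_x+a\eta\hat\theta_x+a\log\theta\big\rangle+O(\ell/N).
$$
Replacing $(\hat c_x,\hat\theta_x)$ by $(c,\theta)$ costs $C\epsilon_N^{\delta/2}$. The remaining average is a Riemann sum for $a+\mathcal S(Z)$. The last assertion follows from Theorem 3.2(b). ∎

## 7 Proofs from Section 2

*Proof of Lemma 2.1.* (a) Up to a constant, $\psi=\int_0^\infty\mathrm e^{\tau\Delta_N}\rho\,\mathrm d\tau$, and $\rho$ is bounded. The kernel of $\mathrm e^{\tau\Delta_N}$ is a product of one-dimensional probability kernels $p_\tau$. With $\lambda_l:=4N^2\sin^2(\pi l/N)$, the Cauchy–Schwarz inequality and Plancherel's identity give
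$$
\|\nabla_Np_\tau\|_{\ell^1}^2\le N\|\nabla_Np_\tau\|_{\ell^2}^2=\sum_{l=1}^{N-1}\lambda_l\,\mathrm e^{-2\tau\lambda_l}\le C\tau^{-3/2}\mathrm e^{-\tau/C}.
$$
The square root of the right-hand side is integrable in $\tau$, which bounds $\nabla_N\psi$. Plancherel's identity also gives $\sum_x|\nabla_k\nabla_k\psi_x|^2\le\sum_x\rho_x^2$.

(b) The hop adds $(q\cdot\sigma)v$ to $\psi$, where $-\Delta_Nv=\mathbf 1_{\{x+e_k\}}-\mathbf 1_{\{x\}}$. Let $\mathsf G$ solve $-\Delta_N\mathsf G=\mathbf 1_{\{0\}}-N^{-d}$. By lattice symmetry, $2dN^2(\mathsf G(0)-\mathsf G(e_k))=1-N^{-d}$. Therefore,
$$
\sum_z\nabla_N\psi_z\cdot\nabla_Nv_z=\psi_{x+e_k}-\psi_x,\qquad\sum_z|\nabla_Nv_z|^2=2\big(\mathsf G(0)-\mathsf G(e_k)\big)=\frac{1-N^{-d}}{dN^2}.
$$
Both assertions follow.

(c) A reaction preserves the total charge and affects a bounded number of neighboring sites. Its effect on $\rho$ is thus a sum of boundedly many bounded charge transfers across bonds. By the computation in (b), the electrostatic energy changes by $O(1/N)$. ∎

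*Proof of Lemma 2.2.* Under $\nu=\nu_Z$, the variables $\hat c_x$ and $\hat\theta_x$ are averages of $M$ independent variables with uniform exponential moments. Their means differ from $c(x)$ and $\theta(x)$ by $O(\ell/N)$. Since $\ell^3\le N^2$, Bernstein's inequality gives $c_2>0$ with $\int\mathrm e^{c_2M\mathsf d_x}\,\mathrm d\nu\le C$. By the entropy inequality for the marginals on $Q_x$,
$$
c_2M\,\mathbb E\,\mathsf d_x\le H(\mu_{Q_x}|\nu_{Q_x})+C .
$$
The measure $\nu$ is a product, and every site lies in exactly $M$ blocks. Shearer's inequality therefore gives $\sum_xH(\mu_{Q_x}|\nu_{Q_x})\le MH(\mu|\nu)$. This proves the bound for $\langle\mathsf d_x\rangle$.

Let $\|\cdot\|$ be the normalized $\ell^2$ norm on $\Omega_N$. The neutrality of $Z$ implies $|\bar\rho|\le C\|\hat c-c\|+C/N$. Normalize $v:=\psi-\Psi$ to have lattice mean zero, and test
$$
-\Delta_Nv=q\cdot(n-c)-\bar\rho+O(N^{-2})
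$$
with $v$. Replacing $n$ by $\hat c$ costs at most $C\ell N^{-1}\|\nabla_Nv\|$. The discrete Poincaré inequality then gives $\|\nabla_Nv\|\le C\|\hat c-c\|+C\ell/N$. Squaring and taking expectations proves the remaining bounds. ∎

*Proof of Lemma 2.3.* The entropy inequality and $h_N(0)\le1$ give $\langle\xi_x\rangle\le C$ at time zero. This bound persists, since $\mathsf H$ is conserved and $|\mathsf H-\sum_x\xi_x|\le CN^d$. Hence $|\mathbb E\log f_0|\le CN^d$ at all times. Since $\mathsf S_N(t)=-H(\mu_t|\nu_{Z(0)})-\mathbb E\log f_0$, it follows that $\mathsf S_N(0)\ge-CN^d$ and $\mathsf S_N(t)\le CN^d$.

The probability measure $\pi$ proportional to $\mathrm e^{-\mathsf H}\lambda$ is reversible, and $L$ is bounded. For $t_1\le t_2$ we therefore have
$$
H(\mu_{t_2}|\pi)+\int_{t_1}^{t_2}\mathcal I\,\mathrm dt\le H(\mu_{t_1}|\pi).
$$
This follows by differentiation if $\mathrm d\mu_{t_1}/\mathrm d\pi$ is bounded above and away from zero. The general case follows by truncation and lower semicontinuity. As $H(\mu_t|\pi)+\mathsf S_N(t)$ is constant in time, we obtain (2.7) and the monotonicity of $\mathsf S_N$.

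For (2.8), use
$$
\tfrac12(F-F')\log\frac F{F'}\ge\frac{(F-F')^2}{F+F'}\ge\tfrac12Y(F-F')-\tfrac1{16}Y^2(F+F').
$$
For (2.9), bound the convex function $(F,F')\mapsto(F-F')\log(F/F')$ by its tangent plane at $(\mathrm e^Y,1)$:
$$
(F-F')\log\frac F{F'}\ge F\big(Y+1-\mathrm e^{-Y}\big)+F'\big(-Y+1-\mathrm e^Y\big).
$$
In both cases, integrate and use reversibility and the antisymmetry of $Y$. ∎

## Appendix A The gradient structure of the limit system

Introduce the internal energy $u:=a\theta+\varepsilon\cdot c$. The entropy density
$$
S(c,u)=a\log\frac{u-\varepsilon\cdot c}a-\sum_ic_i\log c_i
$$
is strictly concave. It satisfies $\mathrm D_uS=\eta$, and $\mathrm D_cS=-y-\eta\varepsilon$ modulo $\mathsf T^\perp$.

For dual variables $(\mathsf y,v)$, let $\mathsf F:=\nabla\mathsf y-v\,q\otimes\nabla\Psi+\varepsilon\otimes\nabla v$ and
$$
\mathcal P^*(c,u;\mathsf y,v):=\int_\Omega\Big(\tfrac12\mathsf F:\mathsf m\chi(c)\mathsf F+\tfrac12am_0\theta^2|\nabla v|^2+4\sum_r\sqrt{R_r^+R_r^-}\,\big(\cosh\tfrac{\gamma^r\cdot\mathsf y}2-1\big)\Big)\mathrm dx .
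$$
This has the form of the dual entropy-production potential in [HKM24, Appendix A], with temperature-dependent reaction coefficients. The mobility matrix is positive definite on $\mathsf T\times\mathbb R$ at positive states.

At $(\mathsf y,v)=\mathrm DS$ we have $\mathsf F=-A$ and $\gamma^r\cdot\mathsf y=\log(R_r^+/R_r^-)$. The gradient flow $(\dot c,\dot u)=\partial_{(\mathsf y,v)}\mathcal P^*(c,u;\mathrm D\mathcal S)$ therefore reads
$$
\dot c=-\operatorname{div}j+\sum_rR_r\gamma^r,\qquad\dot u=am_0\Delta\theta-\operatorname{div}(j^\top\varepsilon)-(q\otimes\nabla\Psi):j,
$$
which is (1.1).
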